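\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\exc}{\mathbf e}
\newcommand{\fp}{\mathrm{fp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The number of fixed points over the whole range]{Pattern-avoiding permutations and Brownian excursion: the number of fixed points over the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman, Rizzolo and Slivken proved that the number of fixed points of a uniformly random $\mathbf{231}$-avoiding permutation of $[n]$, divided by $n^{1/4}$, converges in distribution to a functional of Brownian excursion. We find the probability of having exactly $k$ fixed points, up to a factor $1+o(1)$, for all $0\le k\le n$. We also show that the rate of convergence in their theorem is of exact order $n^{-1/4}$. As a consequence we obtain limit laws for fixed point biased $\mathbf{231}$-avoiding permutations at every value of the bias, a case left open by Chelikavada and Panzo.
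\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the probability that a random pattern-avoiding permutation has a prescribed number of fixed points. A permutation $\sigma$ avoids $\mathbf{231}$ if there are no $i<j<l$ with $\sigma(l)<\sigma(i)<\sigma(j)$. Let $\sigma_n$ be uniform among the $C_n=\frac1{n+1}\binom{2n}n$ such permutations of $[n]$, and let $X_n=\fp(\sigma_n)$ be its number of fixed points. Hoffman, Rizzolo and Slivken \cite{HRS} discovered that $n^{-1/4}X_n$ converges in distribution to
\[
Z=\frac1{2^{7/4}\pi^{1/2}}\int_0^1\exc_t^{-3/2}\,dt,
\]
where $\exc$ is standard Brownian excursion. This leaves open the speed of convergence, the probability of any single value, and the probabilities of values that are not of order $n^{1/4}$. Our main result answers all three questions.

Its statement needs some notation. Put
\[
\kappa=7\left(\frac{\Gamma(1/6)\,\Gamma(1/3)}{2\sqrt3\,(2\sqrt\pi)^{5/3}}\right)^{6/7}\approx4.01,
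\qquad \kappa_0=\frac{8\sqrt{3\kappa}}7 .
\]
Let $\Omega$ be the positive continuous function on $[0,1]$ defined in \eqref{Omega}. It is the squared limiting ratio of a Bessel function to the solution of an explicit recurrence, and $\Omega(1)=1$. Let $G(z,q)=\sum_\sigma z^{|\sigma|}q^{\fp(\sigma)}$, summed over all $\mathbf{231}$-avoiding permutations. We will see that for $r>1$ the dominant singularity of $G(\cdot,r)$ is a simple pole $z(r)<1/4$. Put
\[
F(r)=-\log(4z(r)),\qquad W(r)=\lim_{z\to z(r)}\Big(1-\frac z{z(r)}\Big)G(z,r),\qquad F_1=rF',\qquad F_2=rF_1'.
\]
We will also see that $F_1$ is an increasing bijection from $(1,\infty)$ to $(0,1)$.

\begin{theorem}\label{main}
Let $n\to\infty$, let $k=k_n\in\{0,\dots,n\}$ and put $m=n-k$.
\begin{enumerate}
\item Suppose that $k/n^{1/4}\to0$, and define $r\in[0,1)$ by $k=\frac47\kappa\,n^{1/7}r(1-r)^{-3/7}$. Then
\[
\P(X_n=k)\sim\kappa_0\,\Omega(r)\,n^{4/7}(1-r)^{16/7}\,e^{-\kappa n^{1/7}(1-r)^{4/7}}\,
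\frac1{k!}\Big(\frac k{er}\Big)^k\sqrt{\frac{7-7r}{7-4r}},
\]
where $(k/er)^k=1$ if $k=0$.
\item The variable $Z$ has a smooth density $f$, which is positive on $(0,\infty)$, and
\[
\sup_k\big|n^{1/4}\P(X_n=k)-f(k/n^{1/4})\big|=O(n^{-1/4}),\qquad
\sup_x\big|\P(X_n\le xn^{1/4})-\P(Z\le x)\big|\asymp n^{-1/4}.
\]
\item Suppose that $k/n^{1/4}\to\infty$ and $m\to\infty$, and define $r>1$ by $k=nF_1(r)$. Then
\[
\P(X_n=k)\sim\frac{n\,W(r)\,e^{nF(r)}}{r^k\sqrt{2F_2(r)}}\Big(1+(-1)^me^{-m^{3/2}/\sqrt n}\Big).
\]
\item Suppose that $m$ is fixed. Then $C_n\P(X_n=k)$ is asymptotic to $(2n)^j/j!$ if $m=2j$ and to $4n(2n)^j/j!$ if $m=2j+3$, where $j\ge0$. It vanishes if $m=1$.
\end{enumerate}
\end{theorem}

Every sequence $k_n$ has a subsequence along which one of the four parts gives $\P(X_n=k)$ up to a factor $1+o(1)$, so the whole range is covered. The last factor in Part (c) matters only when $m=O(n^{1/3})$. The theorem concerns the number of fixed points. We do not refine what \cite{HRS} proves about their locations, or about the pattern $\mathbf{123}$.

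The next theorem collects the closest earlier results.

\begin{theorem}\label{earlier}
\leavevmode
\begin{enumerate}
\item (Miner and Pak \cite{MP}, with the constant corrected in \cite{HRS}.) $n^{-1/4}\E X_n\to\Gamma(1/4)/(2\sqrt\pi)$.
\item (Theorem 1.1(a) of \cite{HRS}.) The measure $n^{-1/4}\sum_{i:\,\sigma_n(i)=i}\delta_{i/n}$ converges in distribution to $2^{-7/4}\pi^{-1/2}\exc_t^{-3/2}\,dt$.
\end{enumerate}
\end{theorem}

Chelikavada and Panzo \cite{CP} gave each pattern-avoiding permutation a weight $q^{\fp(\sigma)}$ and found the limit law of the number of fixed points for the patterns $\mathbf{123}$, $\mathbf{132}$, $\mathbf{213}$ and $\mathbf{321}$. They left $\mathbf{231}$ and its inverse $\mathbf{312}$ open \cite[Section 5.1]{CP}, because for these patterns $G$ is available only as a continued fraction, due to Elizalde \cite{Eli}. Our estimates settle this case and show a phase transition at $q=1$.

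\begin{corollary}\label{biased}
Let $X_n^q$ be the number of fixed points of a $\mathbf{231}$-avoiding permutation of $[n]$ chosen with probability proportional to $q^{\fp(\sigma)}$.
\begin{enumerate}
\item If $0<q<1$, then $X_n^q$ is asymptotically normal, with centering $\mu_n=\frac47\kappa q(1-q)^{-3/7}n^{1/7}$ and squared scale $\frac{7-4q}{7-7q}\mu_n$.
\item If $q=1+\lambda n^{-1/4}$ with $\lambda\in\mathbb R$ fixed, then $n^{-1/4}X_n^q$ converges in distribution to the law with density proportional to $e^{\lambda x}f(x)$.
\item If $q>1$, then $X_n^q$ is asymptotically normal, with centering $nF_1(q)$ and squared scale $nF_2(q)$.
\end{enumerate}
\end{corollary}

\subsection{Connections with Brownian excursion}
We first describe the picture informally. Throughout the paper
\[
a=\frac1{2\sqrt\pi},\qquad V(t)=at^{-3/2},\qquad L_n(u)=\E(1+u)^{X_n},\qquad M(\lambda)=\E e^{\lambda Z}.
\]
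In the Dyck path coding of \cite{HRS}, an up-step to height $x$ gives a fixed point when it begins an excursion of length $2x$. This has probability about $V(x)$, so $X_n$ should resemble a Poisson variable with random mean $n^{1/4}Z$. To avoid fixed points the path rises to a height $\ell$ that balances $\ell^2/n$ against $n\ell^{-3/2}$, which explains the exponent $1/7$. To create many fixed points it stays near the axis, which explains the pole.

The heart of the paper is Theorem \ref{comparison}, which compares $L_n(u)$ with $M(n^{1/4}u)$ for complex $u$, even when both are stretched exponentially small. To prove it we split the continued fraction according to height and choose a separate contour for each height. The terms then match those of Williams' decomposition of Brownian excursion. Expressing the Laplace transform of an excursion functional through a Schr\"odinger operator is a classical idea; see \cite{Jan} for the excursion area and its history.

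The letters $c$ and $C$ denote positive constants that may change from line to line, and $t_\pm=\max(\pm t,0)$.

\section{A continued fraction for 231-avoiding permutations}

For $x\ge1$ let $K_x(z,q)$ count $\mathbf{231}$-avoiding permutations, with $z$ marking length and $q=1+u$ marking the indices with $\sigma(i)-i=x-1$. Thus $G=K_1$.

\begin{lemma}[Elizalde \cite{Eli}]\label{cf}
$K_x=(1-zK_{x+1}-uC_{x-1}z^x)^{-1}$.
\end{lemma}

\begin{proof}
A nonempty $\mathbf{231}$-avoiding permutation is uniquely $(1\ominus\sigma')\oplus\sigma''$ with $\sigma',\sigma''$ avoiding $\mathbf{231}$. Its indices of displacement $x-1$ are those of displacement $x$ in $\sigma'$, those of displacement $x-1$ in $\sigma''$, and the first index if $|\sigma'|=x-1$. In the last case $\sigma'$ has no index of displacement $x$. Hence $K_x=1+z(K_{x+1}+uC_{x-1}z^{x-1})K_x$.
\end{proof}

Write $z=e^{-s}/4$ with $s=\xi+i\tau$ and $|\tau|\le\pi$, and set
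\[
w_x=2C_{x-1}4^{-x}=V(x)(1+O(1/x)),\qquad Q_x=2(e^{s/2}-1)-uw_xe^{-s(x-1/2)}.
\]
Let $\Delta g(x)=g(x+1)-2g(x)+g(x-1)$. Lemma \ref{cf} says that
\begin{equation}\label{psistar}
\psi_*(x)=\prod_{j=1}^x\sqrt z\,K_j
\end{equation}
solves $\Delta\psi=Q\psi$. Let $d(x)=d(x;s,u)$ be the solution with $d(0)=0$ and $d(1)=1$. For $1\le h\le\infty$ let $A_h=-\Delta+Q$ act on $\ell^2\{1,\dots,h\}$ with zero boundary values. For finite $h$,
\[
A_h^{-1}(1,h)=\frac1{d(h+1)},\qquad A_h^{-1}(1,1)=\sum_{j=1}^hT_j,\qquad\text{where } T_j=\frac1{d(j)d(j+1)}.
\]
The $h$th convergent of the continued fraction is $z^{-1/2}A_h^{-1}(1,1)$, and it agrees with $G$ through order $z^{h-1}$. Each $z^{-1/2}T_h$ is rational in $z$, so Cauchy's formula gives
\begin{equation}\label{sumT}
w_{n+1}L_n(u)=\sum_{h=1}^{n+1}\frac1{2\pi}\int_{-\pi}^\pi e^{(n+1/2)s}\,T_h\,d\tau .
\end{equation}
Each term, or group of terms, may be integrated along its own line $\Re s=\xi$, provided it has no pole in $\Re s\ge\xi$.

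Hardy's inequality $\sum_x|\psi(x)|^2/4x^2\le\|\nabla\psi\|^2$ and Young's inequality show that, for $t\ge0$, $\eta>0$ and unit vectors $\psi$ with $\psi(0)=0$,
\begin{equation}\label{hardy}
t\sum_x\frac{|\psi(x)|^2}{x^{3/2}}\le\eta\|\nabla\psi\|^2+C_\eta t^4,\qquad
t\sum_x\frac{|\psi(x)|^2}{x^{1/2}}\le\eta\|\nabla\psi\|^2+C_\eta t^{4/3}.
\end{equation}
The same holds for functions on $(0,\infty)$. The following bound is proved in Appendix A.

\begin{lemma}\label{resolvent}
There are constants $c,C$ with the following property. Let $0\le v\le c$, $|1+u|\le1+v$, $b=-\Re u$, $C\le h\le\infty$ and $\xi\ge-1/h$. Put
\[
\gamma=|\tau|^{7/6}+\min(\xi_+,1)+h^{-2}+b_+h^{-3/2}.
\]
If $\gamma>C(\xi_-+v^4)$, then $A_h$ is invertible, $\|A_h^{-1}\|\le C/\gamma$, and $|A_h^{-1}(x,x')|\le C\gamma^{-1}e^{-c\sqrt\gamma|x-x'|}$.
\end{lemma}

\section{The limiting distribution}

Let $D(t;s,u)$ solve $D''=(s-uV)D$ with $D(0)=0$ and $D'(0)=1$. It exists and is entire in $(s,u)$ because $tV(t)$ is integrable at $0$. Let $\Phi(w)=\psi(0)$, where $\psi''=(1+wV)\psi$ and $\psi(t)\sim e^{-t}$ at infinity. The function $g=e^t\psi$ satisfies
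\begin{equation}\label{volterra}
g(t)=1+w\int_t^\infty\frac{1-e^{-2(t'-t)}}2\,V(t')g(t')\,dt',
\end{equation}
and iteration shows that $\Phi$ is entire. Let $-\beta=-\beta_1<-\beta_2<\cdots$ be the negative Dirichlet eigenvalues of $-d^2/dt^2-V$ on $(0,\infty)$. There are infinitely many, since $t^2V(t)\to\infty$. Integrating the equation for $\psi$ against $\bar\psi$ shows that the zeros of $\Phi$ are negative, and by scaling they are the numbers $-\beta_j^{-1/4}$. They are simple, because at a zero $\Phi'$ is a nonzero multiple of $\int V\psi^2$.

\begin{lemma}\label{Masymp}
The function $M$ is entire. There is $\beta_0>0$ such that, for small $\delta>0$ and uniformly as $|\lambda|\to\infty$,
\begin{enumerate}
\item $M(-\lambda)\sim\kappa_0\lambda^{16/7}e^{-\kappa\lambda^{4/7}}$ for $|\arg\lambda|\le7\pi/8-\delta$,
\item $M(\lambda)\sim\beta_0\lambda^6e^{\beta\lambda^4}$ for $|\arg\lambda|\le\pi/8-\delta$,
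\item $|M(\lambda)|\le C_\delta\,e^{10\beta\delta|\lambda|^4}$ for $\big||\arg\lambda|-\pi/8\big|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the eigenfunction expansion for real potentials with $\int_0^\infty\min(t,1)|V|\,dt<\infty$; see \cite[Chapter I]{CS}. It says that the Dirichlet heat kernel of $-d^2/dt^2\mp V$ at time $T$ and at the point $(t,t)$ equals $\int e^{-TE}D(t;-E,\pm1)^2\,\mathsf m_\pm(dE)$. The spectral measure $\mathsf m_\pm$ has atoms at the eigenvalues. On $E=k^2>0$ it is $(2/\pi)k^2\,dk$ divided by the squared modulus of the Jost function, which by scaling is $\Phi(\mp e^{i\pi/4}k^{-1/2})$. In particular $\mathsf m_-$ has no atoms.

Divide by $t^2$ and let $t\downarrow0$. On the spectral side we use dominated convergence, with $|D|\le Ct$. In the Feynman--Kac formula we use monotone convergence, as the Brownian bridge from $t$ to $t$ conditioned to stay positive decreases stochastically to the excursion. The result is
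\begin{equation}\label{spectral}
aT^{-3/2}M(\pm T^{1/4})=\int e^{-TE}\,\mathsf m_\pm(dE).
\end{equation}
So $M$ is entire, of order at most $4$. With the plus sign, \eqref{spectral} continues analytically to $\Re T>0$, and the isolated atom at $-\beta$ gives Part (b).

With the minus sign, the substitutions $T=\lambda^4$ and $k=\lambda^{-12/7}t$ give
\[
M(-\lambda)=\frac4{\sqrt\pi}\lambda^{6/7}\int_0^\infty\frac{t^2e^{-\lambda^{4/7}t^2}}{\Phi(w_+)\Phi(w_-)}\,dt,
\qquad w_\pm=\lambda^{6/7}e^{\pm i\pi/4}t^{-1/2}.
\]
If $|\arg\lambda|\le7\pi/8-\delta$, then $w_\pm$ stay in a closed sector that avoids the negative axis. Let $I'=\sqrt3\,a^{2/3}I$, with $I$ as in Lemma \ref{wkb}. That lemma gives
\[
\frac1{\Phi(w_+)\Phi(w_-)}\sim2\lambda^{12/7}t^{-1}\exp\big(-I'\lambda^{4/7}t^{-1/3}\big)\qquad\text{as }|w_\pm|\to\infty .
\]
It also bounds the left side for all $t$ by $C(1+|w_\pm|^2)$ times the modulus of the exponential. Hence the integral formula extends to these $\lambda$, and $\Re\lambda^{4/7}\ge c|\lambda|^{4/7}$ there. The function $t^2+I't^{-1/3}$ has its minimum at $t_*=(I'/6)^{3/7}$, with value $7t_*^2=\kappa$ and second derivative $14/3$. Laplace's method gives Part (a).

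Part (c) follows from the other two by the Phragm\'en--Lindel\"of principle, applied to the function $M(\lambda)\exp(-10\beta\delta(\lambda e^{\mp i\pi/8})^4)$ in a sector of opening $2\delta<\pi/4$.
\end{proof}

\begin{lemma}\label{density}
The variable $Z$ has a bounded smooth density $f$, and $f>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Smoothness and boundedness follow from Lemma \ref{Masymp}(a) on the imaginary axis. Parts (a) and (b) of that lemma show that $0<\P(Z\le x)<1$ for all $x>0$. The law of $\exc$ is the weak limit of Brownian bridge conditioned on $\min>-\delta$ as $\delta\downarrow0$ \cite{DIM}. Gaussian measures are log-concave, and log-concavity survives restriction to convex sets and weak limits \cite{Bor}. Since $Z$ is a convex functional of a nonnegative path, $\P(Z\le x)$ is log-concave in $x$. Thus $f(x)/\P(Z\le x)$ is nonincreasing, and $f(x)=0$ would force $\P(Z\le x)=1$.
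\end{proof}

The Brownian counterpart of \eqref{sumT} is the following.

\begin{lemma}\label{williams}
Let $p_H(u)=\frac1{2\pi}\int_{\mathbb R}e^{ns}D(H;s,u)^{-2}\,d\tau$, on any vertical line to the right of the zeros of $D(H;\cdot,u)$. For $0<H_1<H_2$,
\[
an^{-3/2}\,\E\big[e^{un^{1/4}Z};\ H_1\le\sqrt{2n}\max\exc\le H_2\big]=\int_{H_1}^{H_2}p_H(u)\,dH .
\]
\end{lemma}

\begin{proof}
Consider It\^o's measure for Brownian motion with generator $d^2/dt^2$, normalized so that the maximum has density $H^{-2}$. The duration then has density $an^{-3/2}$. Given duration $n$ the path is $\sqrt{2n}\,\exc_{\cdot/n}$, along which $V$ integrates to $n^{1/4}Z$. By Williams' decomposition \cite[Chapter XII]{RY}, given maximum $H$ the path consists of two independent three-dimensional Bessel processes run until they hit $H$. For each of them $\E\exp(-\int(s-uV))=H/D(H;s,u)$ when $\Re s$ is large. So both sides are continuous functions of real $n>0$ with Laplace transform $\int_{H_1}^{H_2}D(H;s,u)^{-2}\,dH$.
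\end{proof}

\section{Comparison with Brownian excursion}

From now on $n$ is large and
\[
\epsilon=10^{-4},\qquad R=n^\epsilon,\qquad v=(R/n)^{1/4},\qquad J=\lfloor n^{1/10}\rfloor,\qquad
\omega_x(u)=\frac{d(x;0,u)}{D(x;0,u)}.
\]

\begin{theorem}\label{comparison}
Put $\varepsilon_n=n^{-1/60}(|u|+n^{-1/4})$. Uniformly for $|1+u|\le1+v$,
\[
\big|L_n(u)-\omega_J(u)^{-2}M(n^{1/4}u)\big|\le C\varepsilon_n\,M(n^{1/4}\Re u).
\]
If also $|\Im u|\ge R^8\max(-\Re u,n^{-1/4})$, then $\varepsilon_n$ may be replaced by $n^{-10}$.
\end{theorem}

We begin with three elementary facts about second order equations.

\begin{lemma}\label{tools}
\leavevmode
\begin{enumerate}
\item Let $\phi''=P\phi$ and $\phi_0''=P_0\phi_0$, where $P_0$ is real, $\Re P\ge P_0$, and both functions vanish at $0$ with slope $1$. If $\phi_0>0$ on $(0,H]$, then $|\phi|/\phi_0$ is nondecreasing there. The same holds with $\Delta$ in place of the second derivative.
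\item Let $g(0)=\tilde g(0)=0$, $\Delta\tilde g=P\tilde g$ and $\Delta g=(P+e)g$, where $g$ has no other zero. Then $\rho=\tilde g/g$ satisfies
\[
\rho(x+1)-\rho(x)=-\sum_{j=1}^xe_j\,\rho(j)\,\frac{g(j)^2}{g(x)g(x+1)}.
\]
\item Let $|u|\le3$, $|s|\le1$, $j\xi\ge-1$ and $\phi=D(\cdot;s,u)$. Suppose that $|\phi(1)|\ge c$ and that $|\phi|\le C|\phi(j)|$ on $[j-\frac12,j]$. Then $|\phi|\le C'|\phi(j)|$ on $[j,j+1]$, and $\Delta\phi(j)=(Q_j+e_j)\phi(j)$ with
\begin{equation}\label{defect}
|e_j|\le C'\big(|u|j^{-5/2}+|u||s|j^{-1/2}+|s|^2\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $|\phi|''\ge(\Re P)|\phi|$, so the Wronskian $|\phi|'\phi_0-|\phi|\phi_0'$ increases from $0$. The discrete case is identical. For (b), the Wronskian $\tilde g(x+1)g(x)-\tilde g(x)g(x+1)$ has increments $-e_x\rho(x)g(x)^2$.

For (c) put $P=s-uV$, and note that $Q_j-P(j)$ obeys the bound \eqref{defect}. If $j\ge2$, Taylor's formula gives $|\phi'(j)|\le C|\phi(j)|$, so $|\phi|+|\phi'|\le C|\phi(j)|$ on $[j-1,j+1]$. On that interval $\Delta\phi(j)-\phi''(j)=O(\sup|\phi''''|)$ and $\phi''''=(P''+P^2)\phi+2P'\phi'$, which gives the claim. If $j=1$, then $\phi(t)=t+O(|u|+|s|)$ on $[0,2]$, so $\Delta\phi(1)=\int_0^2(1-|t-1|)P\phi\,dt=s\phi(1)+O(|u|+|s|^2)$.
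\end{proof}

\begin{lemma}\label{boundary}
There is $c>0$ such that if $|u|\le3$, $(\Re u)_+\sqrt x\le c$ and $|s|x^2\le c$, then
\[
c\le|\omega_x(u)|\le C,\qquad|\omega_x(u)-1|\le C|u|,\qquad
\frac{d(x;s,u)}{D(x;s,u)}=\omega_x(u)\big(1+O(|s|x^2)\big).
\]
On $\{|u|\le3,\ \Re u\le0\}$ the functions $\omega_x$ converge uniformly to a continuous function $\omega$ without zeros.
\end{lemma}

\begin{proof}
Up to position $x$, the real parts of both potentials are at least $-Ccx^{-1/2}V$. The solutions for that real potential are $t(1+O(c))$. By Lemma \ref{tools}(a), both $g=d$ and $g=D$ satisfy $|g(t)/g(t')|\le2t/t'$ for $t\le t'\le x$. At $s=0$, Parts (b) and (c) of the same lemma now give, for $j<x$,
\[
|\omega_{j+1}-\omega_j|\le C|u|j^{-3/2}\max_{i\le j}|\omega_i| .
\]
Exchanging $d$ and $D$ gives the same inequality for $1/\omega_j$. Since $\omega_1^{\pm1}=1+O(|u|)$, this proves everything except the dependence on $s$. For that, apply Lemma \ref{tools}(b) to $d(\cdot;s,u)$ and $d(\cdot;0,u)$, with $e_j=O(|s|)$. Their ratio at $x$ is $1+O(|s|x^2)$. The same identity with integrals in place of sums handles $D$.
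\end{proof}

The function in Theorem \ref{main} is
\begin{equation}\label{Omega}
\Omega(r)=\omega(r-1)^{-2},\qquad0\le r\le1 .
\end{equation}

We now fix $u=-b+iy$ with $|1+u|\le1+v$ and introduce the scales
\[
N=\max\big(1,(n^{1/4}b_+)^{4/7}\big),\qquad\ell=\sqrt{nN},\qquad\mu=\sqrt{N/n},\qquad\tau_*=R^6\mu^{12/7}.
\]
Thus $N\le Cn^{1/7}$, $\ell\mu=N$, $v^4\le R\mu^2$ and $\tau_*\le CR^6n^{-36/49}$. Also $\ell^{-2}\le\mu^2$, with equality if $N=1$, and $b_+\ell^{-3/2}\le\mu^2$, with equality if $N>1$.

Let $\ell/R\le H\le2R\ell$. There is a unique real $\xi_H$ such that the Dirichlet operator
\[
\mathcal A=-\frac{d^2}{dt^2}+\xi_H+bV\qquad\text{on }(0,H)
\]
is positive and $\operatorname{tr}\mathcal A^{-1}=n/2$. We claim that
\begin{equation}\label{xiH}
|\xi_H|\le CR^2\mu^2 .
\end{equation}
A test function supported on $[H/2,H]$ gives $-\xi_H\le C(H^{-2}+b_+H^{-3/2})$. If $\xi_H\ge Cv^4$ with $C$ large, then $\mathcal A\ge\frac12(-d^2/dt^2+\xi_H)$ by \eqref{hardy}, so $n/2\le H/\sqrt{\xi_H}$. This proves \eqref{xiH}.

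The theorem rests on two lemmas about the line $\Re s=\xi_H$. We postpone their proofs until we have used them.

\begin{lemma}\label{integral}
On the line $\Re s=\xi_H$ we have
\[
\int_{\mathbb R}\big|e^{ns}D(H;s,u)^{-2}\big|\,d\tau\le Cp_H(-b).
\]
The set where $|\tau|+|y|H^{-3/2}\ge R^6\mu^2$ contributes at most $Cne^{-cR^2}p_H(-b)$ to this integral. Moreover $D(H;s,u)\ne0$ for $\Re s\ge\xi_H$.
\end{lemma}

\begin{lemma}\label{local}
Let $h=\lfloor H\rfloor-1$. If $\Re s\ge\xi_H$ and $|s|\le2\tau_*$, then
\[
d(h)d(h+1)=\omega_J(u)^2D(H;s,u)^2\big(1+O(\varepsilon_n)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{comparison}]
Put $M_*=M(-n^{1/4}b)$, so that $M_*\ge ce^{-CN}$ by Lemma \ref{Masymp}. Call a quantity negligible if it is $O(n^{-A}M_*)$ for every $A$. In particular $n^Ce^{-cRN}$ is negligible. Let $h_-=\lceil\ell/R\rceil$ and $h_+=\lceil R\ell\rceil$.

\emph{Extreme heights.} The terms $h\le h_-$ in \eqref{sumT} involve $\sum_{h\le h_-}T_h=A_{h_-}^{-1}(1,1)$. For this operator $\gamma\ge cR^{3/2}\mu^2$, so Lemma \ref{resolvent} applies whenever $\xi\ge-R^{5/4}\mu^2$. Integrating on that line gives $O(n^Ce^{-R^{5/4}N})$. For $h>h_+$ we take $\xi=R^{5/4}\mu^2$ and write $T_h=A_{h-1}^{-1}(1,h-1)A_h^{-1}(1,h)$. The same lemma bounds these terms by $n^C\exp(R^{5/4}N-cR^{13/8}N)$. Both contributions are negligible.

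The corresponding parts of $M(n^{1/4}u)$ are also negligible. The event $\sqrt{2n}\max\exc\ge h_+$ has probability at most $Ce^{-cR^2N}$. The event $\sqrt{2n}\max\exc\le h_-+2$ has probability at most $Ce^{-cR^2}$ if $N=1$. For these two cases use the Cauchy--Schwarz inequality and $M(-2n^{1/4}b)\le M(2R^{1/4})\le e^{CR}$. If $N>1$, then on the second event $bn^{1/4}Z\ge bnV(h_-+2)\ge cR^{3/2}N$.

\emph{The remaining heights.} Write the sum over $h_-<h\le h_+$ as an integral over $H\in[h_-+2,h_++2)$, with $h=\lfloor H\rfloor-1$. The function $T_h$ has no pole in $\Re s\ge\xi_H$. For $|s|\le2\tau_*$ this follows from Lemmas \ref{integral} and \ref{local}. For $|s|>2\tau_*$ it follows from Lemma \ref{resolvent}, since then $\gamma\ge R^7\mu^2$. So we may integrate on $\Re s=\xi_H$. On the part $|\tau|\ge\tau_*$, Lemma \ref{resolvent} and \eqref{xiH} bound the integrand by $n^C\exp(CR^2N-cR^{5/2}N)$, which is negligible.

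For $|\tau|\le\tau_*$ we replace $e^{s/2}T_h$ by $\omega_J^{-2}D^{-2}(1+O(\varepsilon_n))$, using Lemma \ref{local}. We then restore the range $|\tau|>\tau_*$, using Lemma \ref{integral}. Up to negligible terms this gives
\[
w_{n+1}L_n(u)=\int_{h_-+2}^{h_++2}\Big(\omega_J(u)^{-2}p_H(u)+O\big(\varepsilon_n\,p_H(-b)\big)\Big)dH .
\]
Lemma \ref{williams} and $w_{n+1}=an^{-3/2}(1+O(1/n))$ give the first claim. Under the additional hypothesis $|y|H^{-3/2}\ge R^6\mu^2$, so by Lemma \ref{integral} the whole integral is negligible, for $L_n$ and for $M$ alike.
\end{proof}

\subsection{Proof of Lemma \ref{integral}}
Let $E_1<E_2<\cdots$ be the eigenvalues of $\mathcal A$ and put $D_0=D(H;\xi_H,-b)>0$. The operator $\mathcal B=\mathcal A^{-1/2}(\tau-yV)\mathcal A^{-1/2}$ is self-adjoint and of trace class. Call its eigenvalues $\nu_j$. The Gelfand--Yaglom formula \cite{GY} says that $D(H;\xi_H+i\tau,u)=D_0\det(1+i\mathcal B)$, so
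\begin{equation}\label{det}
|D(H;\xi_H+i\tau,u)|^2=D_0^2\prod_j(1+\nu_j^2).
\end{equation}
The same argument on lines further to the right shows that $D$ has no zeros there.

When $y=0$, the function $D_0^2/D^2=\prod_j(1+i\tau/E_j)^{-2}$ is the Fourier transform of the law of $Y=\sum_jY_j/E_j$, where the $Y_j$ are independent Gamma$(2)$ variables. By the choice of $\xi_H$ we have $\E Y=n$. The variance of $Y$ is $S^2=2\sum_jE_j^{-2}\le n^2$, and its density is log-concave. A log-concave density is at least $1/e$ times its maximum at its mean \cite{Fra}, and the maximum of any density is at least $c/S$. Therefore
\begin{equation}\label{pH}
p_H(-b)\ge c\,e^{n\xi_H}D_0^{-2}/S .
\end{equation}
For general $y$, the squared Hilbert--Schmidt norm $\sum_j\nu_j^2$ is a nonnegative quadratic polynomial in $\tau$ with leading coefficient $S^2/2$. So the product in \eqref{det} is at least $1+S^2(\tau-\tau_y)^2/2$ for some $\tau_y$. Integrating and using \eqref{pH} proves the first bound.

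Now suppose that $\Theta=|\tau|+|y|H^{-3/2}\ge R^6\mu^2$. The ranges of $V$ on $[H/4,H/3]$ and on $[H/2,H]$ are at distance at least $cH^{-3/2}$. So on one of these intervals $\tau-yV$ has constant sign and modulus at least $c\Theta$. On the span of the first $j$ Dirichlet modes of that interval, $\mathcal A\le Cj^2H^{-2}+CR^2\mu^2$ as a quadratic form. By the min-max principle, at least $\lfloor cH\sqrt\Theta\rfloor$ of the $\nu_j$ have modulus at least $1$. Hence the product in \eqref{det} is at least $ce^{cH\sqrt\Theta}$. Since $H\sqrt\Theta\ge R^2$ and $S\le n$, the second bound follows from \eqref{pH}. \qed

\subsection{Proof of Lemma \ref{local}}
Let $\phi=D(\cdot;s,u)$, $P_0=\xi_H+bV$ and $\phi_0=D(\cdot;\xi_H,-b)$. Since $\mathcal A>0$, the function $\phi_0$ is positive on $(0,H]$, and $|\phi|/\phi_0$ is nondecreasing by Lemma \ref{tools}(a). The diagonal of the Green's function of $\mathcal A$ is
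\[
g(t)=\phi_0(t)^2\int_t^H\phi_0^{-2},\qquad\text{and}\qquad\int_0^Hg=\frac n2 .
\]

\emph{Step 1: low heights.} Put $\ell_0=\ell/R^2$. We claim that $\phi_0'>0$ on $(0,\ell_0]$ and that
\begin{equation}\label{low}
\phi_0(t)/\phi_0(t')\le C\min\big(t/t',e^{-\mu(t'-t)}\big)\qquad(0<t\le t'\le\ell_0).
\end{equation}
If $N>1$, then $bV\ge aR^3\mu^2$ on $(0,\ell_0]$, so $P_0\ge\mu^2$ by \eqref{xiH}, and we compare with $\sinh\mu t$. If $N=1$, then $\mu\ell_0\le1$ and $P_0\ge-o(\ell_0^{-1/2})V$ on $(0,\ell_0]$, and we compare with an increasing solution of the form $t(1+o(1))$.

\emph{Step 2: logarithmic derivatives.} We claim that $U=\phi_0'/\phi_0\ge-n^{-0.28}$ on $(0,H]$. On $[\ell_0,H]$ we have $|P_0|\le R^4\mu^2$ and $U'=P_0-U^2$. So once $U$ falls below $-R^2\mu$ it keeps decreasing. As $R^2\mu\le n^{-0.28}$, it is enough to bound $|U(H)|$ when $U(H)<0$. For $0\le t\le t_0=c/(R^2\mu)$, the equation gives $\phi_0(H-t)\ge\frac12\phi_0(H)|U(H)|t$. Also the solution that vanishes at $H$ with slope $-1$ is at least $t/2$ at $H-t$. The product of these two solutions is $\phi_0(H)g$, so $g(H-t)\ge|U(H)|t^2/4$. Integrating, we get
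\[
|U(H)|\le Cnt_0^{-3}\le CR^6n^{-2/7}\le n^{-0.28}.
\]

It follows that $|\phi(t)|\le\exp(n^{-0.28}(t'-t))|\phi(t')|$ for $t\le t'\le H$. So Lemma \ref{tools}(c) applies for all $j\le h$, both to $\phi$ and to $\phi_0$. On $[H/2,H]$ we have $|s-uV|\le n^{-0.73}$. Taylor's formula on $[H-n^{0.28},H]$ then gives $|\phi'(H)|\le Cn^{-0.28}|\phi(H)|$, and hence
\begin{equation}\label{top}
\phi(h)\phi(h+1)=\phi(H)^2\big(1+O(n^{-0.28})\big).
\end{equation}

\emph{Step 3: the discrete Green's function.} Let $g_j=\sum_{x=j}^h\phi_0(j)^2/\phi_0(x)^2$. By Step 2, $\phi_0\asymp\phi_0(x)$ on $[x,x+1]$ for $1\le x\le h$. So $g_j\le Cg(t)$ for $t\in[j,j+\frac12]$, and $\sum_jg_j\le Cn$. Choose $j_*\in[\ell_0/2,\ell_0]$ with $g_{j_*}\le Cn/\ell_0$. Splitting the sum defining $g_j$ at $j_*$ and using \eqref{low}, we find for $j\le\ell_0/2$ that
\[
g_j\le C\min(j,1/\mu)+Cnj^2\ell_0^{-3}\le CR^4\min(j,1/\mu).
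\]
We use this bound for $j\le\ell_0/2$ and the bound on $\sum_jg_j$ for larger $j$. This gives
\[
\sum_{j>J}g_jj^{-5/2}\le CR^5J^{-1/2},\qquad\sum_jg_jj^{-1/2}\le CR^3n\ell^{-1/2}.
\]
Now $\tau_*n\ell^{-1/2}=R^6N^{17/28}n^{-3/28}\le CR^6n^{-1/49}$ and $n\tau_*^2\le CR^{12}n^{-23/49}$. So the defects \eqref{defect} satisfy
\begin{equation}\label{small}
\frac{g_J}{J^2}\sum_{j\le J}j^2|e_j|+\sum_{J<j\le h}g_j|e_j|
\le CR^{12}\Big(|u|J^{-1/2}+\tau_*J^2+|u|n^{-1/49}+n^{-23/49}\Big)\le C\varepsilon_n .
\end{equation}

\emph{Step 4: conclusion.} Put $\rho=d/\phi$ on $\{1,\dots,h+1\}$. By Lemma \ref{tools}(b) and Step 2,
\[
|\rho(x+1)-\rho(x)|\le C\sum_{j\le x}|e_j|\,|\rho(j)|\,\phi_0(j)^2/\phi_0(x)^2 .
\]
Sum over $J\le x\le h$, using \eqref{low} for the terms $j\le J$. By \eqref{small}, the total variation of $\rho$ on $[J,h+1]$ is at most $C\varepsilon_n\max|\rho|$. By Lemma \ref{boundary}, $\rho$ is bounded on $[1,J]$ and $\rho(J)=\omega_J(u)(1+O(\tau_*J^2))$. Hence $\rho$ is bounded throughout, and both $\rho(h)$ and $\rho(h+1)$ equal $\omega_J(u)(1+O(\varepsilon_n))$. Together with \eqref{top} this proves the lemma. \qed

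\section{Few fixed points and the central range}

For every $r>0$,
\begin{equation}\label{cauchy}
\P(X_n=k)=\frac{r^{-k}}{2\pi}\int_{-\pi}^\pi e^{-ik\theta}L_n(u)\,d\theta,\qquad u=re^{i\theta}-1 .
\end{equation}
We write $\mathcal E(\theta)=L_n(u)-\omega_J(u)^{-2}M(n^{1/4}u)$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $k=0$, apply Theorem \ref{comparison} and Lemma \ref{Masymp}(a) at $u=-1$. For $k\ge1$ put
\[
\lambda=n^{1/4}(1-r),\qquad\Lambda=\kappa\lambda^{4/7},\qquad\zeta=\frac r{1-r},\qquad\eta=\zeta(1-e^{i\theta}),\qquad\Sigma^2=k\Big(1+\frac{3\zeta}7\Big).
\]
Then $k=\frac47\Lambda\zeta$, and $k=o(n^{1/4})$ forces $\lambda\to\infty$. We have $n^{1/4}u=-\lambda(1+\eta)$, with $\Re\eta\asymp\zeta\theta^2$ and $|\eta|\asymp\zeta|\theta|$. By Lemma \ref{Masymp}(a), uniformly in $\theta$,
\begin{equation}\label{ratio}
\frac{M(n^{1/4}u)}{M(-\lambda)}\sim(1+\eta)^{16/7}\exp\Big(-\Lambda\big[(1+\eta)^{4/7}-1\big]\Big).
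\end{equation}
The bracket is a positive multiple of $\int_0^\infty(1-e^{-\eta t})e^{-t}t^{-11/7}\,dt$. The integrand has nonnegative real part, and $\Re(1-e^{-\eta t})\ge c(t\Re\eta+t^2|\eta|^2)$ when $t|\eta|\le1$. So the real part of the bracket is at least $c(\Re\eta+|\eta|^2)$ if $|\eta|\le1$, and at least $c|\eta|^{4/7}$ if $|\eta|\ge1$. As $\Sigma^2\asymp\Lambda(\zeta+\zeta^2)$, the modulus of \eqref{ratio} is at most $C\exp(-c|\Sigma\theta|^{4/7})$.

The same estimate with $\Re\eta$ in place of $\eta$ gives $M(n^{1/4}\Re u)\le CM(-\lambda)\exp(-c(k\theta^2)^{4/7})$. Since $|u|+n^{-1/4}\le C(1-r+r|\theta|)$, Theorem \ref{comparison} yields
\[
\int_{-\pi}^\pi|\mathcal E|\,d\theta\le Cn^{-1/60}\Big(\frac{1-r}{\sqrt k}+\frac rk\Big)M(-\lambda)\le Cn^{-1/60}\,\frac{M(-\lambda)}\Sigma .
\]
In the last step we used $\Sigma^2\le k/(1-r)$ and $k(1-r)=\frac47\Lambda r$.

Suppose that $k\to\infty$, and put $\theta=t/\Sigma$ with $t$ fixed. Then $\eta\to0$, and the exponent in \eqref{ratio} is $ik\theta-t^2/2+o(1)$. Also $\omega_J(u)^{-2}=\Omega(r)+o(1)$ by Lemma \ref{boundary}. Dominated convergence in \eqref{cauchy} gives
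\[
\P(X_n=k)\sim\frac{\Omega(r)M(-\lambda)}{r^k\sqrt{2\pi}\,\Sigma}.
\]
If instead $k$ is fixed, then $\zeta\to0$ and \eqref{ratio} tends uniformly to $\exp(k(e^{i\theta}-1))$. In this case
\[
\P(X_n=k)\sim\Omega(r)M(-\lambda)\,r^{-k}\,\frac{k^ke^{-k}}{k!}.
\]
By Lemma \ref{Masymp}(a) and Stirling's formula, both agree with the statement.
\end{proof}

Now let $1\le r\le1+v$. The second part of Theorem \ref{comparison} applies when $2R^8n^{-1/4}\le|\theta|\le R^{-8}/2$. For larger $|\theta|$ we have $\Re u\le-cR^{-16}$, so that $M(n^{1/4}\Re u)\le n^{-10}$. Hence
\begin{equation}\label{err}
|\mathcal E(\theta)|\le CM\big(n^{1/4}(r-1)\big)\Big(R^8n^{-1/4-1/60}\,\mathbf 1_{\{|\theta|\le2R^8n^{-1/4}\}}+n^{-10}\Big).
\end{equation}
In particular $\int|\mathcal E|\,d\theta\le Cn^{-0.51}M(n^{1/4}(r-1))$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
The claims about $f$ are Lemma \ref{density}. Take $r=1$ and $\theta=tn^{-1/4}$. By Lemma \ref{Masymp}(a) and Cauchy's estimate, $M$ and $M'$ are $O(e^{-c|\lambda|^{4/7}})$ in the closed left half plane. The segment from $it$ to $n^{1/4}u$ lies in that half plane, has length at most $t^2n^{-1/4}$, and stays at distance at least $c|t|$ from the origin. Since $\omega_J(u)^{-2}=1+O(|u|)$, we get
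\[
|L_n(u)-M(it)|\le Cn^{-1/4}|t|\,e^{-c|t|^{4/7}}+|\mathcal E(\theta)|\qquad(|t|\le\pi n^{1/4}).
\]
By \eqref{err} the integral of the right side in $t$ is $O(n^{-1/4})$. Fourier inversion gives the local estimate.

By Esseen's smoothing inequality, the distance between the distribution functions is at most
\[
Cn^{-1/4}+C\int_{|t|\le n^{1/4}}|L_n(u)-M(it)|\,\frac{dt}{|t|}.
\]
For $|t|\ge1/n$ we use the bounds above. For $|t|\le1/n$ we use $|L_n(u)-M(it)|\le Cn^{3/4}|t|$, which holds because $X_n\le n$. The total is $O(n^{-1/4})$. The matching lower bound holds because $Z$ has no atoms, while $X_n$ has atoms of size at least $cn^{-1/4}$ by the local estimate.
\end{proof}

\section{Many fixed points}

For $\Re s>0$ define $\chi$ by $\cosh\chi=e^{s/2}$ and $\Re\chi>0$. The equation $\Delta\psi=Q\psi$ has a decaying solution $\psi(x)=e^{-\chi x}g(x)$, obtained by iterating
\begin{equation}\label{jost}
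g(x)=1-u\sum_{j>x}\frac{1-e^{-2\chi(j-x)}}{2\sinh\chi}\,w_je^{-s(j-1/2)}g(j).
\end{equation}
It is analytic in $(s,u)$. For small $z$ the solution \eqref{psistar} is a multiple of $\psi$. So $G$ is meromorphic for $|z|<1/4$, with
\begin{equation}\label{Gjost}
G=z^{-1/2}\psi(1)/\psi(0),
\end{equation}
and $G=z^{-1/2}A_\infty^{-1}(1,1)$ whenever $A_\infty$ is invertible. The values $\psi(0)$ and $\psi(1)$ never vanish together. We first locate the poles when $u_0=r-1$ is small.

\begin{lemma}\label{pole}
Fix a sufficiently small $\delta>0$. For small $u_0>0$, the functions $F(1+u)$ and $W(1+u)$ extend analytically to the disc $|u-u_0|<2\delta u_0$, and the following hold as $u_0\to0$.
\begin{enumerate}
\item $F(1+u)\sim\beta u^4$ and $W(1+u)\sim\beta_0u^6/\sqrt\pi$, locally uniformly in $u/u_0$.
\item For $|1+u|=r$ and all $n$,
\[
4^{-n}C_nL_n(u)=W(1+u)\,e^{nF(1+u)}\,\mathbf 1_{\{|u-u_0|\le\delta u_0\}}+O\big(u_0^{-4}e^{(1-\delta^2)\beta nu_0^4}\big).
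\]
\item $F(r)=\beta u_0^4+O(u_0^{4+4\epsilon})$ and $F'(r)=4\beta u_0^3+O(u_0^{3+2\epsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat u=u/u_0$ and $\hat s=s/u_0^4$. We consider only $\Re\hat s\ge\beta/2$ and $|1+u|\le1+2u_0$. By Lemma \ref{far}, $G$ is analytic and $O(u_0^{-4})$ when $|\hat s|+|\hat u|\ge C_*$.

On bounded sets of $(\hat s,\hat u)$ we have $\chi\sim\sqrt s$. The coefficient of $g(j)$ in \eqref{jost} is at most $C|u|w_j\min(j,1/|\chi|)$, and these bounds have sum $O(|u||\chi|^{-1/2})=O(1)$. So the $i$th term of the iteration is at most $C^i/i!$, and $\psi$ is bounded. On the scale $x=t/u_0^2$, each term is a Riemann sum for the corresponding term of the iteration of \eqref{volterra}, suitably rescaled. Therefore, uniformly on bounded sets,
\[
\psi(0)\longrightarrow\Phi(-\hat u\,\hat s^{-1/4}).
\]
The limit vanishes only when $|\arg\hat u|<\pi/8$ and $\hat s=\beta_j\hat u^4$ for some $j$, and these zeros are simple.

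If $|\hat u-1|\le2\delta$, the only zero of the limit in $\Re\hat s\ge(1-10\delta)\beta$ is $\beta\hat u^4$, and it is away from the boundary. By Hurwitz's theorem $G$ has exactly one pole in this half plane. The pole is simple, analytic in $u$, and located at $s\sim\beta u^4$. For real $u$ it is the dominant singularity, so it equals $F(1+u)$.

If $|1+u|=r$, with $\hat u$ bounded and $|\hat u-1|>\delta$, then $\hat u=1+iy+o(1)$ with $|y|\ge\delta$. Any zero of the limit has $|y|<1$, so $\Re\hat u^4\le1-5y^2+o(1)$. Hence $G$ has no pole in $\Re\hat s\ge(1-\delta^2)\beta$. In both cases $G=O(u_0^{-4})$ on the boundary line, and moving the contour to that line proves (b).

By \eqref{Gjost}, $W=z^{-1/2}\psi(1)/\partial_s\psi(0)$ at the pole, and $|\partial_s\psi(0)|\ge cu_0^{-4}$ there. At the pole $\psi=\psi(1)d$. Iterating the equation for $d$ shows that $|d(x)|\ge x/2$ at $x=\lfloor cu_0^{-2}\rfloor$ if $c$ is small. So $|\psi(1)|\le Cu_0^2$, and $|W|\le Cu_0^6$ on the disc.

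Finally let $n_0=\lfloor\frac12u_0^{-4/(1-\epsilon)}\rfloor$. For $n=n_0$ and $n=2n_0$ we have $u_0\le v$, and $nu_0^4$ grows like a power of $1/u_0$. Comparing Part (b) with Theorem \ref{comparison} and Lemma \ref{Masymp}(b) at $u=u_0$, we find for both values of $n$ that
\[
\sqrt\pi\,W(r)\,e^{nF(r)}\sim\beta_0u_0^6\,e^{\beta nu_0^4}.
\]
Hence $n_0(F(r)-\beta u_0^4)\to0$ and $W(r)\sim\beta_0u_0^6/\sqrt\pi$. Vitali's theorem extends the asymptotics of $W$ to the disc, which completes (a). The first half of (c) follows as well. For the second half, take a difference quotient with step $u_0^{1+2\epsilon}$ and use $F''=O(u_0^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c) and (d)]
Write $G=1/(1-B)$, where $B(z,q)$ counts the blocks $1\ominus\sigma'$ by length and fixed points. By Lemma \ref{pole} and monotonicity, $z(r)<1/4$ for all $r>1$. By Pringsheim's theorem $z(r)$ is a pole of $G$, and by \eqref{Gjost} $B$ is analytic at $(z(r),r)$ with value $1$. Pringsheim's theorem, applied to $t\mapsto B(tz(r),tr)$, shows that the series $B$ converges in a larger polydisc. So the pole is simple, and $F$ and $W$ are analytic.

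The blocks $1$, $312$ and $321$ contribute the monomials $zq$, $z^3$ and $z^3q$. Consequently $(z(r),r)$ is the only solution of $B=1$ with $|z|\le z(r)$ and $|q|\le r$. Also $F_2>0$. Indeed, weight the blocks by their terms in $B(z(r),r)$. Then $F_2$ is the variance of $\fp-F_1\cdot\text{length}$ divided by the mean length. We have $F_1\to0$ as $r\downarrow1$ by Lemma \ref{pole}, and $F_1\to1$ as $r\to\infty$ by Case 4 below. So $r$ is well defined.

Put $\Sigma^2=nF_2(r)$. Since $4^n/C_n\sim\sqrt\pi n^{3/2}$, Part (c) without its last factor says that
\begin{equation}\label{target}
\P(X_n=k)\sim\frac{4^n}{C_n}\,\frac{W(r)\,e^{nF(r)}}{r^k\sqrt{2\pi}\,\Sigma}.
\end{equation}
Passing to subsequences, we may assume that one of the following cases holds. In the first three the last factor in Part (c) tends to $1$.

\emph{Case 1: $r$ has a limit in $(1,\infty)$.} Here $4^{-n}C_nL_n(q-1)=W(q)e^{nF(q)}(1+O(e^{-cn}))$ for $q$ near $r$, and the left side is exponentially smaller on the rest of the circle $|q|=r$. Laplace's method in \eqref{cauchy} gives \eqref{target}, as in Bender's local limit theorem \cite{Ben}.

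\emph{Case 2: $u_0=r-1\to0$ and $nu_0^4\ge R^{1/2}$.} We use Lemma \ref{pole}. The error term in Part (b) of that lemma is at most $n^Ce^{-cR^{1/2}}$ times $W(r)e^{nF(r)}/\Sigma$. On the arc $|u-u_0|\le\delta u_0$, Part (a) gives $F_2(r)\sim12\beta u_0^2$ and
\[
F(re^{i\theta})=F(r)+iF_1(r)\theta-\tfrac12F_2(r)\theta^2+O(u_0|\theta|^3),
\]
with an absolute implied constant. For small $\delta$ the cubic term is at most half the quadratic term. Since $\Sigma u_0\to\infty$, Laplace's method gives \eqref{target}.

\emph{Case 3: $nu_0^4\le R^{1/2}$.} Put $\lambda_0=n^{1/4}u_0$. Since $k\sim4\beta n^{1/4}\lambda_0^3$, we have $\lambda_0\to\infty$. Also $\Sigma^2\sim12\beta n^{1/2}\lambda_0^2$. By \eqref{err} we may replace $L_n(u)$ in \eqref{cauchy} by $\omega_J(u)^{-2}M(\lambda)$, where $\lambda=n^{1/4}u$. This changes the integral by $o(M(\lambda_0)/\Sigma)$.

Note that $\Re\lambda\le\lambda_0$ and $|\lambda|\ge cn^{1/4}|\theta|$. We apply Lemma \ref{Masymp} with a small fixed $\delta$. The arc $|\arg\lambda|\ge\pi/8+\delta$ contributes $O(n^{-1/4})$. On the rest of the circle $|\lambda|\le2\lambda_0$, so the arcs $||\arg\lambda|-\pi/8|\le\delta$ contribute $O(u_0e^{160\beta\delta\lambda_0^4})$. Both contributions are $o(M(\lambda_0)/\Sigma)$. On the remaining arc $M(\lambda)\sim\beta_0\lambda^6e^{\beta\lambda^4}$ and $\beta\Re\lambda^4\le\beta\lambda_0^4-c\Sigma^2\theta^2$. For $\theta=t/\Sigma$ with $t$ fixed,
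\[
\beta\lambda^4=\beta\lambda_0^4+4i\beta nru_0^3\,\theta-t^2/2+o(1).
\]
We have $\lambda_0^2u_0^{2\epsilon}\to0$, because $\lambda_0\le n^{\epsilon/8}$. So Lemma \ref{pole} gives $4\beta nru_0^3-k=o(\Sigma)$ and $M(\lambda_0)\sim\sqrt\pi n^{3/2}W(r)e^{nF(r)}$. Dominated convergence proves \eqref{target}.

\emph{Case 4: $m=o(n)$.} Substitute $z=tp$ and $q=1/p$, so that $p$ marks the points that are not fixed. In a block of length at least $2$, the first and last points are not fixed. No two consecutive points are fixed either, since they would form a $\mathbf{231}$ pattern with a later point. So a block of length $l\ge2$ has at least $(l+1)/2$ points that are not fixed. Listing the blocks of length at most $5$, we get for $|t|\le2$ and $|p|\le p_0$, with $p_0$ small,
\[
B=t+(t^2+t^3)p^2+(t^3+2t^4+t^5)p^3+O(p^4).
\]
By Rouch\'e's theorem $B=1$ has exactly one root $t=e^{-\eta(p)}$ in $|t|\le2$, and $\eta(p)=2p^2+4p^3+O(p^4)$. Let $\widetilde W(p)=1/(t\,\partial_tB)$ at this root, so that $\widetilde W=1+O(p^2)$. Then
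\begin{equation}\label{topcoef}
C_n\P(X_n=n-m)=[p^m]\,\widetilde W(p)e^{n\eta(p)}+O(2^{-n}p_0^{-m}).
\end{equation}
The error is exponentially small. For fixed $m$, the leading power of $n$ in \eqref{topcoef} gives Part (d). The value $m=1$ is impossible for any permutation.

Now let $m\to\infty$ and $p=1/r$. We have $F(r)=\eta(p)-\log(4p)$ and $W(r)=\widetilde W(p)$. Hence $m=np\eta'(p)\sim4np^2$, $\Sigma^2\sim2m$ and $8np^3\sim m^{3/2}/\sqrt n$. We extract the coefficient in \eqref{topcoef} on the circle of radius $p$. There $\Re\eta(pe^{i\theta})=2p^2\cos2\theta+O(p^3)$, also after two differentiations in $\theta$, so only the arcs around $\theta=0$ and $\theta=\pi$ matter. The first arc gives the right side of \eqref{target}. Relative to it, the second gives $o(1)$ if $np^3\to\infty$, and $(-1)^me^{-8np^3}+o(1)$ if $np^3$ is bounded. This proves Part (c) unless $m$ is odd and $np^3\to0$.

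In that last situation we may replace $\widetilde We^{n\eta}$ by its odd part. Uniformly on the circle, this multiplies the integrand by $4np^3e^{3i\theta}(1+o(1))$. The two arcs now contribute equally, and their total is $8np^3(1+o(1))$ times the right side of \eqref{target}. This again agrees with Part (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{biased}]
The characteristic function of $X_n^q$ is $L_n(qe^{i\theta}-1)/L_n(q-1)$. For $q<1$, apply Theorem \ref{comparison} and the expansion of \eqref{ratio} with $r=q$ and $k=\mu_n$. That expansion does not require $k$ to be an integer. For $q=1+\lambda n^{-1/4}$ and $\theta=tn^{-1/4}$, Theorem \ref{comparison} gives the limit $M(\lambda+it)/M(\lambda)$. For $q>1$, use the expansion in Case 1.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{proof}[Proof of Lemma \ref{resolvent}]
Suppose first that $|s|\le s_0$, where $s_0$ is a small constant. For $x\le h$,
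\begin{equation}\label{Qexp}
Q_x=s-uw_x+O\big(|s|^2+|s|x^{-1/2}\big).
\end{equation}
Let $\alpha=\operatorname{sgn}(\tau)|\tau|^{1/6}$. The condition $|1+u|\le1+v$ gives $b\ge-v$ and $|u|^2\le2b+3v$. Using $|\alpha u|\le|u|^2/8+2\alpha^2$, we obtain
\[
\Re(-e^{-i\alpha}u)\ge b_+/2-2v-2\alpha^2,\qquad\Re(e^{-i\alpha}s)\ge\xi_+/2-\xi_-+c|\tau|^{7/6}.
\]
By \eqref{hardy}, the term $(2v+2\alpha^2)w_x$ and the errors in \eqref{Qexp} cost at most $\frac14\|\nabla\psi\|^2+C(v^4+|s|^{4/3})\|\psi\|^2$ in the quadratic form. For small $s_0$, the quantity $|s|^{4/3}$ is a small multiple of $|\xi|+|\tau|^{7/6}$. Since $\|\nabla\psi\|^2\ge\|\psi\|^2/4h^2$, the hypothesis on $\gamma$ gives
\[
\Re\big\langle e^{-i\alpha}A_h\psi,\psi\big\rangle\ge c\|\nabla\psi\|^2+c\gamma\|\psi\|^2 .
\]
This proves the norm bound. For the decay we use the argument of Combes and Thomas \cite{CT}. Conjugating $A_h$ by $e^{\nu x}$ changes its quadratic form by $O(|\nu|\|\nabla\psi\|\|\psi\|+\nu^2\|\psi\|^2)$. So the last inequality persists for $\nu=\pm c\sqrt\gamma$, which gives the bound on the entries.

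Now suppose that $|s|\ge s_0$. Since $\gamma$ is bounded, it is enough to show that $\|A_h^{-1}\|\le C$. Conjugation by $e^{\pm cx}$ is then a small perturbation, and the decay follows. The bound is clear for large $\xi$. As $A_h$ is complex symmetric, it is invertible if it is bounded below. So if the bound fails, there are parameters and unit vectors $\psi_j$ with
\[
h_j\to\infty,\qquad v_j\to0,\qquad s_j\to s\ne0,\qquad u_j\to u,\qquad A_{h_j}\psi_j\to0 .
\]
Here $\Re s\ge0$ and $|1+u|\le1$. A weak limit $\psi\in\ell^2$ solves $\Delta\psi=Q\psi$ with $\psi(0)=0$. For $|z|\le1/4$ and $|q|\le1$ the series $K_x$ converge absolutely, with $|K_x|\le2$. So \eqref{psistar} is a bounded solution with $\psi_*(0)=1$. The Wronskian of $\psi$ and $\psi_*$ is constant and tends to zero, which forces $\psi=0$. Thus $\psi_j\to0$ pointwise. The part of $Q_x$ that involves $u$ is $O(x^{-3/2})$, so $(-\Delta+2e^{s/2}-2)\psi_j\to0$. This is impossible, since $2e^{s/2}\notin[-2,2]$.
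\end{proof}

\begin{lemma}\label{wkb}
Let $I=\int_0^\infty\big(\sqrt{1+t^{-3/2}}-1\big)dt=\Gamma(1/6)\Gamma(1/3)/(2\sqrt\pi)$. Uniformly as $w\to\infty$ in $|\arg w|\le\pi-\delta$,
\[
\Phi(w)\sim\frac{\exp\big(I(aw)^{2/3}\big)}{\sqrt{8\pi}\,aw}.
\]
\end{lemma}

\begin{proof}
Put $P=1+wV$ and $t_0=1/|w|$. Then $\Re\sqrt P>0$, $|P|\asymp1+|w|V$, and
\[
\int_{t_0}^\infty\big|P^{-1/4}(P^{-1/4})''\big|\,dt=O(|w|^{-1/4}).
\]
The Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olv} bounds the relative error of the WKB approximation by this integral. So at $t_0$ the solution $\psi$ that defines $\Phi$ satisfies
\[
\psi\sim P^{-1/4}\exp\int_{t_0}^\infty(\sqrt P-1)\,dt,\qquad\psi'\sim-\sqrt P\,\psi .
\]
Next, $D(t;0,-w)=\sqrt t\,I_2(4\sqrt{aw}\,t^{1/4})/(2aw)$, where $I_2$ is the modified Bessel function. Its argument stays in a closed sector inside the right half plane. There $I_2$ has no zeros except the origin, and $I_2(\zeta)\sim I_2'(\zeta)\sim e^\zeta/\sqrt{2\pi\zeta}$ at infinity. In particular $|D(t;0,-w)|\le C|D(t';0,-w)|$ for $t\le t'$. By the continuous form of Lemma \ref{tools}(b), changing $s$ from $0$ to $1$ changes $D(t_0)$ by a factor $1+O(t_0^2)$ and its logarithmic derivative by $O(t_0)$. Thus $D=D(\cdot;1,-w)$ satisfies, at $t_0$,
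\[
D\sim\frac{P^{-1/4}}{2\sqrt{8\pi}\,aw}\exp\int_0^{t_0}(\sqrt P-1)\,dt,\qquad D'\sim\sqrt P\,D .
\]
Now $\Phi(w)=\psi D'-\psi'D$, and $\int_0^\infty(\sqrt P-1)\,dt=I(aw)^{2/3}$ by scaling and analytic continuation. The value of $I$ is a beta integral.
\end{proof}

\begin{lemma}\label{far}
There is a constant $C_*$ such that the following holds for small $u_0>0$. If $\Re s\ge\beta u_0^4/2$, $|1+u|\le1+2u_0$ and $|s|u_0^{-4}+|u|u_0^{-1}\ge C_*$, then $\|A_\infty^{-1}\|\le C_*u_0^{-4}$.
\end{lemma}

\begin{proof}
Write $\hat s=s/u_0^4$ and $\hat u=u/u_0$. If the lemma fails, there is a sequence with $u_0\to0$ and $|\hat s|+|\hat u|\to\infty$, and unit vectors $\psi$ with $\|A_\infty\psi\|=o(u_0^4)$. Lemma \ref{resolvent} forces $|\tau|^{7/6}+\xi\le Cu_0^4$, so $|s|\le Cu_0^{24/7}$. In particular $|s|^{4/3}=o(u_0^4)$. Taking the real part of $\langle A_\infty\psi,\psi\rangle$ and using \eqref{Qexp} and \eqref{hardy}, we get
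\[
\tfrac34\|\nabla\psi\|^2+\tfrac12\beta u_0^4\le2u_0\sum_xw_x|\psi(x)|^2+o(u_0^4).
\]
By \eqref{hardy} again, $\|\nabla\psi\|^2\le Cu_0^4$. We also see that $\sum_xw_x|\psi(x)|^2\ge cu_0^3$.

So the linear interpolations of $t\mapsto u_0^{-1}\psi(t/u_0^2)$ are bounded in $H_0^1(0,\infty)$. Along a subsequence they converge locally uniformly to a function $\psi_\infty$. Their squares are $O(t)$ near $0$, and $V$ vanishes at infinity, so the lower bound above gives $\psi_\infty\neq0$. Locally uniformly in $t=xu_0^2>0$,
\[
u_0^{-4}Q_x=\hat s(1+o(1))-\hat uV(t)(1+o(1)),
\]
because $|s|u_0^{-2}\to0$. Test $A_\infty\psi$ against smooth compactly supported functions of $t$ and divide by $u_0^4(|\hat s|+|\hat u|)$. In the limit the Laplacian disappears, and $(s'-u'V)\psi_\infty=0$ for constants with $|s'|+|u'|=1$. Since $V$ is strictly monotone, $\psi_\infty=0$. This is a contradiction.
\end{proof}

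\end{document}
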